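\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{notion}[thrm]{}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm{K}}
\newcommand{\uK}{\underline{\mathrm{K}}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\AHD}{A\mathcal{HD}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[The range of total K-theory]{On the range of total K-theory for real rank zero $\mathrm{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the range of ordered total K-theory is determined for the real rank zero $\mathrm{C}^*$-algebras classified by Dadarlat and Gong, with no restriction on the torsion or on the ideal lattice. As consequences, the real rank zero algebras classified by An, Liu and Zhang are exactly the $AD$ algebras of real rank zero, and the $AH$ algebras in the Dadarlat--Gong class are characterized by their invariant.
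\end{abstract}
\maketitle

\section{Introduction}

An $AH$ algebra is an inductive limit of finite direct sums of algebras $PM_n(C(X))P$. When every $X$ is a circle or a point, it is an $AT$ algebra. Allowing also matrix algebras over dimension drop intervals enlarges the $AT$ algebras to the $AD$ algebras, and the $AH$ algebras with $\dim X\leq 3$ to the $\AHD$ algebras.

Elliott \cite{E2} classified the $AT$ algebras of real rank zero by ordered $\K_*$. For larger classes of non-simple algebras, K-theory with coefficients is needed \cite{DL3,Ei}. In 1997, Dadarlat and Gong \cite{DG} classified the $\AHD$ algebras of real rank zero by the ordered total K-theory $(\uK(A),\uK^+(A),\Sigma(A))$. By the reduction theorems of \cite{D,G}, their class contains all real rank zero $AH$ algebras of slow dimension growth. Later, An, Liu and Zhang \cite{ALZ} proved that total K-theory also classifies the real rank zero limits of a class $\cD$ of Elliott--Thomsen algebras. They left two questions open.

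\underline{Range Problem}: Which scaled ordered modules occur as the total K-theory of the algebras classified by Dadarlat and Gong, and more generally of algebras of real rank zero and stable rank one?

\underline{Comparison Problem}: How are the real rank zero limits of algebras in $\cD$ related to the Dadarlat--Gong class?

We answer the first question for the Dadarlat--Gong class, and the second completely. In Definition \ref{tdg} we list four algebraic axioms, and call a module satisfying them a \emph{total dimension group}. The main results are as follows.

{\bf Theorem 7.1}\,\, A scaled ordered $\Lambda$-module is the total K-theory of a real rank zero $\AHD$ algebra if and only if it is a scaled total dimension group.

{\bf Theorem 7.2}\,\, The real rank zero inductive limits of algebras in $\cD$ are exactly the real rank zero $AD$ algebras. These are the members of the Dadarlat--Gong class with torsion free $\K_0$.

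{\bf Theorem 7.3}\,\, A real rank zero $\AHD$ algebra is $AH$, with any dimension growth, if and only if its total K-theory has a reduced submodule (Definition \ref{rank}). In that case it is $AH$ with spectra of dimension at most three.

Theorem 7.1 is an Effros--Handelman--Shen theorem \cite{EHS} for total K-theory. The range of ordered $\K_*$ alone was found by Elliott \cite{E1,E2} and Elliott--Gong \cite{EG}. Eilers and Toms treated $AD$ algebras with one fixed coefficient group (this attribution is from memory). That suffices when the torsion of $\K_1$ is bounded \cite{Ei}, but not in general; see also \cite{ALM}. An and Liu \cite{AL1} proved the analogue of Theorem 7.2 for generalized dimension drop intervals, which lie in $\cD$. Dadarlat and Eilers studied splittings of the Bockstein sequence that preserve ideals \cite{DE1}, and used coefficients to show that being $AH$ is not a local property \cite{DE2}. Theorem 7.3 identifies the complete obstruction.

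Our proof follows Shen's local method \cite{EHS}. The filtration in Section 4 is similar to Bentmann's for finite spaces \cite{Be}, and real rank zero is obtained by adding point evaluations, as in \cite{Go2}. The main difficulty is to make the connecting maps commute with the coefficient groups while respecting ideals. We do this by adding small new summands that absorb the errors.

The Range Problem is not settled here in full generality. Theorem 7.1 covers every separable K-pure algebra of real rank zero and stable rank one with weakly unperforated $\K_0$. It does not address perforated $\K_0$, or algebras that are not K-pure. For the latter, total K-theory is not a complete invariant \cite{AL2,AEGL}.

\section{Preliminaries}

\begin{definition}
For $k\geq2$, let
$$\I_k=\{f\in C_0((0,1],M_k): f(1)\in\C1\}.$$
Its unitization $\widetilde\I_k$ has two characters $\delta_0,\delta_1$, given by the end points. Let $W_k$ be the circle with a disc attached by a map of degree $k$, and let $SW_k$ be its suspension.

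An \emph{$\AHD$ algebra} is a sequential limit of finite direct sums of algebras $M_n(\widetilde\I_k)$ and $PM_n(C(X))P$, where $X$ is a finite connected complex of dimension at most three. It is an \emph{$AD$ algebra} if only points and circles are used as $X$.
\end{definition}

\begin{definition}[Class $\cD$, \cite{ALZ}]
The class $\cD$ consists of the finite direct sums of matrix algebras and of algebras
$$\{(f,a)\in C([0,1],M_n)\oplus F_1: f(0)=\varphi_0(a),\ f(1)=\varphi_1(a)\},$$
where $F_1$ is finite dimensional and $\varphi_0,\varphi_1:F_1\to M_n$ are unital. Their sequential limits are the \emph{$A\cD$ algebras}. Every $AD$ algebra is an $A\cD$ algebra.
\end{definition}

\begin{notion}
Let $\Lambda$ be the category with objects $\C$, $\I_k$ and their suspensions, and with the $\KK$-groups as morphisms. It is generated by the Bockstein operations \cite{DL2}. A \emph{$\Lambda$-module} $M$ is an additive contravariant functor from $\Lambda$ to abelian groups, which we identify with the direct sum of its values. These values are denoted by $M_j$ and $M_j(\Z_k)$, $j\in\Z_2$. The total K-theory of $A$ is the module $\uK(A)=\KK(-,A)$.

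We call $M$ \emph{exact} if all the sequences
\begin{equation}\label{bock}
0\to M_j/kM_j\xrightarrow{\rho}M_j(\Z_k)\xrightarrow{\beta}\{y\in M_{j+1}:ky=0\}\to0
\end{equation}
are exact. Each $\uK(A)$ is exact. By the five lemma, a morphism of exact modules that is bijective on $M_0\oplus M_1$ is an isomorphism.
\end{notion}

\begin{notion}\label{cells}
A \emph{cell} is the zero algebra or one of the algebras $C$ below. Its K-theory is cyclic and lies in one degree. We fix a generator.
$$
\begin{array}{c|ccccc}
C&C_0(\R)&C_0(\R^2)&C_0(W_k\setminus{\rm pt})&C_0(SW_k\setminus{\rm pt})&\I_k\\ \hline
\text{degree}&1&0&0&1&1\\
\text{order}&\infty&\infty&k&k&k\\
C^\flat&&&C_0(\R)&C_0(\R^2)&\C
\end{array}
$$
A nonzero cell is $\KK$-equivalent to an object of $\Lambda$. Hence $M(C)$ is defined, and by Yoneda's lemma it is the group of morphisms $\uK(C)\to M$.

If $C$ has degree $j$ and infinite order, then $M(C)=M_j$. If $C$ has order $k$, there is a quotient map $\pi:C\to C^\flat$. It is the restriction to $S^1\subset W_k$, the restriction to $S^2\subset SW_k$, or $\delta_1$. The boundary map of this extension is multiplication by $k$. So for exact $M$ the sequence (\ref{bock}) becomes
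\begin{equation}\label{bock2}
0\to M(C^\flat)/kM(C^\flat)\xrightarrow{\pi^*}M(C)\to\{y\in M_j:ky=0\}\to0 .
\end{equation}
The last map sends $\mu$ to the image under $\mu$ of the generator of $\K_j(C)$. We choose signs so that $\delta_1^*=\rho$.

Let $\widetilde C$ be the unitization of $C$, with $\widetilde0=\C$, and let $\ev:\widetilde C\to\C$ be the quotient map. Then $\uK(\widetilde C)=\uK(\C)\oplus\uK(C)$, so a morphism $\uK(\widetilde C)\to M$ is a pair $(e,\mu)\in M_0\oplus M(C)$.

We use standard facts on vector bundles over a connected complex of dimension at most three. They have cancellation, and every $\K_0$-class of rank at least one is positive. The same holds for projections over $\widetilde\I_k$, whose $\K_0$-group is $\Z$.
\end{notion}

\begin{notion}
An \emph{ideal} of a partially ordered group $G$ is a convex directed subgroup. The ideal generated by $e\geq0$ is denoted by $I(e)$. A \emph{scale} is a hereditary, upward directed subset of $G^+$ that generates $G$. If $G$ has the interpolation property, its ideals form a distributive lattice \cite{Go1}.

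Let $A$ be separable, of real rank zero and stable rank one. Then $\K_0(A)$ has interpolation \cite{Z}, and its ideals correspond to the ideals of $A$. We use the same letters for both. The maps $\K_*(I)\to\K_*(A)$ are injective \cite{LR}. The algebra $A$ is \emph{K-pure} if all the maps $\uK(I)\to\uK(A)$ are injective. In that case the order of Dadarlat and Gong is
$$\uK^+(A)=\{x\in\uK(A): x_0\geq0,\ x\in\uK(I(x_0))\},$$
where $x_0$ is the component of $x$ in $\K_0(A)$.

A different cone is used in \cite{ALZ}, which we denote by $\uK^+_{DL}(A)$. It is generated by the classes of projections in $A\otimes C(S^1)\otimes\mathcal K$ and of homomorphisms $\widetilde\I_k\to A\otimes C(S^1)\otimes\mathcal K$.
\end{notion}

\begin{thrm}[Theorem 9.1 in \cite{DG}]\label{DGthm}
Two $\AHD$ algebras of real rank zero are isomorphic if there is an isomorphism of their total K-theory modules preserving $\uK^+$ and the scales.
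\end{thrm}

\begin{thrm}[Theorem 8.3 in \cite{ALZ}]\label{ALZthm}
Two $A\cD$ algebras of real rank zero are isomorphic if there is an isomorphism of their total K-theory modules preserving $\uK^+_{DL}$ and the scales.
\end{thrm}

\begin{lem}\label{riesz}
Let $G$ be a directed group with interpolation.

$(1)$ If $0\leq x\in I(e_1)\cap\cdots\cap I(e_r)$, there is $f$ with $0\leq f\leq e_1,\dots,e_r$ and $x\in I(f)$.

$(2)$ For a finite set $Y\subset I(e)$, there is a decomposition $e=\sum_le_l$ in $G^+$ such that each $y\in Y$ is an integer combination of the $e_l$.
\end{lem}
\begin{proof}
(1) Repeated Riesz decomposition gives $x=\sum_lx_l$ with $0\leq x_l\leq e_j$ for all $l,j$. Interpolate $f$ between the $x_l$ and the $e_j$.

(2) Each $y\in Y$ is an integer combination of elements $x\in[0,e]$. Take a common refinement of the finitely many decompositions $e=x+(e-x)$.
\end{proof}

\section{The Invariant}

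\begin{definition}\label{tdg}
A \emph{total dimension group} is a countable $\Lambda$-module $M$, together with a partial order on $G=M_0$ and a submodule $M(I)$ for each ideal $I$ of $G$, satisfying the following.

(R1) $G$ is directed and has the interpolation property.

(R2) $G$ is weakly unperforated. That is: (a) if $mx\geq0$ for some $m\geq1$, then $x+t\geq0$ for some torsion element $t$; (b) if $e\geq0$ and $t\in I(e)$ is torsion, then $e+t\geq0$.

(R3) Each $M(I)$ is exact, $M(I)_0=I$, $M(0)=0$ and $M(G)=M$. The map $I\mapsto M(I)$ preserves finite intersections and arbitrary sums.

(R4) If $e\geq0$ and $z\in M_1(I(e))$, then $z\in M_1(I(f))$ for some $f\geq0$ with $2f\leq e$.

It is ordered by $M^+=\{x:x_0\geq0,\ x\in M(I(x_0))\}$. It is \emph{scaled} if a scale of $G$ is given.
\end{definition}

The module $M(I(e))$ consists of the $x$ with $me\pm x\in M^+$ for some $m$. So the axioms are conditions on the ordered module $(M,M^+)$.

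\begin{prop}\label{nec}
Let $A$ be separable and K-pure, of real rank zero and stable rank one, with $\K_0(A)$ weakly unperforated. Then $\uK(A)$, with the submodules $\uK(I)$, is a total dimension group.
\end{prop}
\begin{proof}
Only (R3) and (R4) need proof. By K-purity, the Mayer--Vietoris sequence with coefficients reduces to
$$0\to\uK(I\cap J)\to\uK(I)\oplus\uK(J)\to\uK(I+J)\to0 .$$
This and the continuity of K-theory give (R3).

For (R4), represent $e$ by a projection $p\in A\otimes\mathcal K$. By stable rank one, $z$ is represented by a unitary $u$ in the corner of $p$ \cite{R}. For an open arc $O\subset S^1$, the inclusion $C_0(O)\to C(S^1)$ is bijective on $\K_1$. Thus $z$ comes from the hereditary subalgebra generated by $\{h(u):h\in C_0(O)\}$. This subalgebra has an approximate unit of projections \cite{BP}, so $z\in\K_1(I(q))$ for a projection $q$ in it.

Two disjoint arcs give orthogonal projections $q_1,q_2\leq p$, and $z\in\K_1(I(q_1)\cap I(q_2))$ by (R3). By continuity and Lemma \ref{riesz}(1), $z\in\K_1(I(f))$ for some $f\leq[q_1],[q_2]$. Then $2f\leq e$.
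\end{proof}

\begin{prop}\label{examples}
Real rank zero $\AHD$ algebras and real rank zero $A\cD$ algebras satisfy the hypotheses of Proposition \ref{nec}. The latter have torsion free $\K_0$.
\end{prop}
\begin{proof}
Write $A=\varinjlim A_n$. By continuity, it is enough to check K-purity for the ideal $I$ generated by a projection in some $A_n\otimes\mathcal K$. Then $I=\varinjlim I_m$, where $I_m$ is the ideal generated by its image at stage $m$.

Suppose first that $A$ is $\AHD$. Each $I_m$ is a direct summand of $A_m$, so $A$ is K-pure. The blocks have cancellation and satisfy (R2), by \ref{cells}. Both properties pass to the limit, and real rank zero together with cancellation implies stable rank one.

Now let $A_n\in\cD$. These algebras have stable rank one, and their $\K_0$-groups are torsion free and unperforated (see \cite{ELP} and \cite[Section 2]{ALZ}). Hence the same holds for $A$.

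After splitting off matrix summands, we may assume that $\ker\varphi_0\cap\ker\varphi_1=0$ in each block. A nonzero projection over such a block is nonzero along the whole interval, so it generates an ideal with finite dimensional quotient. Hence $A_m/I_m$ is the direct sum of a finite dimensional algebra and of the blocks that miss $I_m$. It follows that $\K_0(A_m/I_m)$ is torsion free and that $\K_1(A_m)\to\K_1(A_m/I_m)$ is a split surjection. Passing to the limit, $\K_j(I)$ is a pure subgroup of $\K_j(A)$ for $j=0,1$. By (\ref{bock}), $\uK(I)\to\uK(A)$ is injective.
\end{proof}

\begin{definition}\label{rank}
Let $M$ be a total dimension group. A subgroup $N\subset G$ is \emph{negligible} if the following hold.

(N1) If $x,y\geq0$ and $x-y\in N$, then $I(x)=I(y)$.

(N2) If $e\geq0$ and $\tau\in N\cap I(e)$, then $e+\tau\geq0$.

(N3) $N\cap(I+J)=N\cap I+N\cap J$ for all ideals $I,J$.

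(N4) $G/N$, ordered by the image of $G^+$, is unperforated.

A submodule $\widetilde M\subset M$ is \emph{reduced} if $\widetilde M_0$ is negligible, $\widetilde M_1=M_1$, and $\widetilde M\cap M(I)$ is exact for every ideal $I$.
\end{definition}

\begin{lem}\label{dimgp}
The torsion subgroup $T$ of $G$ is negligible. For every negligible $N$, the group $G/N$ is a dimension group.
\end{lem}
\begin{proof}
For $T$, condition (N1) is clear, and (N2) and (N4) follow from (R2). If $t\in I+J$ and $kt=0$, then $t=\beta(\mu)$ with $\mu\in M(I+J)=M(I)+M(J)$. This gives (N3).

Let $N$ be negligible. By (N1), $G/N$ is partially ordered. Suppose that $x_1+x_2=y_1+y_2+\tau$ with $x_i,y_i\geq0$ and $\tau\in N$. By (N1) and (N3), $\tau=\tau_1+\tau_2$ with $\tau_i\in N\cap I(y_i)$. By (N2), $y_i+\tau_i\geq0$. So the equation can be refined in $G^+$. Hence $G/N$ has interpolation, and it is directed and unperforated.
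\end{proof}

\section{Decomposition theorem}

\begin{notion}\label{cases}
In Sections 4 and 5 we fix a total dimension group $M$ and treat two cases at once.

\emph{Case D.} Here $N=T$ and $M^\natural(I)=M(I)$. The admissible cells are $0$, $C_0(\R)$, $C_0(W_k\setminus{\rm pt})$ and $\I_k$.

\emph{Case H.} Here a reduced submodule $\widetilde M$ is given, $N=\widetilde M_0$, and $M^\natural(I)=\widetilde M\cap M(I)$. The admissible cells are the commutative ones.

In both cases $M^\natural(I)$ is exact. Put
$$\Gamma(I)=(N\cap I)\oplus M_1(I).$$
For each nonzero homogeneous element of $\Gamma(G)$ there is exactly one admissible cell of the same degree and order.

By (R3) and (N3), $\Gamma$ preserves sums and finite intersections. Also, $\Gamma(J)$ is pure in $\Gamma(I)$ whenever $J\subset I$. Indeed, suppose that $y\in\Gamma(J)$ is homogeneous and divisible by $k$ in $\Gamma(I)$. Then $\rho(y)=0$, so $y=ky'$ with $y'\in M^\natural(J)$. In Case D and degree $0$, the element $y'$ is torsion because $y$ is. So $y'\in\Gamma(J)$ in all cases.
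\end{notion}

\begin{lem}\label{carve}
Let $d_1,\dots,d_r\geq0$ and $K\geq1$, and let $\gamma$ be a homogeneous element lying in every $\Gamma(I(d_j))$. Then there is $f\geq0$ such that $\gamma\in\Gamma(I(f))$ and, for all $j$,
$$d_j-Kf\geq0,\qquad I(d_j-Kf)=I(d_j).$$
\end{lem}
\begin{proof}
We first show that if $\gamma\in\Gamma(I(e))$, then $\gamma\in\Gamma(I(f))$ for some $f\geq0$ with $2f\leq e$. In degree one this is (R4). In degree zero, $e+m\gamma\geq0$ for all $m\in\Z$ by (N2). Interpolating twice gives
$$0,\pm\gamma\ \leq\ f_1\ \leq\ e,\ e\pm\gamma\qquad\text{and}\qquad 0,\pm\gamma\ \leq\ f\ \leq\ f_1,\ e-f_1 .$$
Then $2f\leq e$ and $\gamma\in I(f)$.

Iterating, we get $f_j\geq0$ with $2Kf_j\leq d_j$ and $\gamma\in\Gamma(I(f_j))$. So $\gamma\in\Gamma(I(x))$ for some positive $x\in\bigcap_jI(f_j)$. Lemma \ref{riesz}(1) gives $f\leq f_1,\dots,f_r$ with $\gamma\in\Gamma(I(f))$. Finally, $0\leq d_j\leq2(d_j-Kf)$ and $d_j-Kf\geq Kf\geq 0$.
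\end{proof}

\begin{thrm}\label{dec}
Let $I_1,\dots,I_t$ be ideals, and let $Y\subset\Gamma(I_1+\cdots+I_t)$ be finite. There are nonzero homogeneous elements $\gamma'_1,\dots,\gamma'_s$ and sets $S_1,\dots,S_t$ with union $\{1,\dots,s\}$ such that:

$(1)$ the sum $F=\bigoplus_\lambda\Z\gamma'_\lambda$ is direct and contains $Y$;

$(2)$ for every $P\subset\{1,\dots,t\}$,
$$F\cap\Gamma\Big(\sum_{j\in P}I_j\Big)=\bigoplus_{\lambda\in\bigcup_{j\in P}S_j}\Z\gamma'_\lambda .$$
\end{thrm}
\begin{proof}
Let $\mathcal L$ be the finite distributive lattice generated by $0$ and the $I_j$. List its nonzero join-irreducible elements as $J_1,\dots,J_r$, so that $J_a\subset J_b$ implies $a\leq b$. Put $H_a=J_1+\cdots+J_a$ and $H_0=0$. Then $H_r=\sum_jI_j$, and
$$\Gamma(H_a)/\Gamma(H_{a-1})\cong\Gamma(J_a)/\Gamma(J_a\cap H_{a-1}).$$

We choose the $\gamma'_\lambda$ by downward induction on $a$, starting with $Y\subset\Gamma(H_r)$. Given a finite subset of $\Gamma(H_a)$, its image in this quotient lies in a finite direct sum of homogeneous cyclic groups. By purity, their generators lift to homogeneous elements of $\Gamma(J_a)$ of the same orders. These lifts are the $\gamma'_\lambda$ \emph{of level $a$}. Subtracting suitable combinations of them leaves a finite subset of $\Gamma(H_{a-1})$.

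The span of the elements of level $a$ injects into $\Gamma(H_a)/\Gamma(H_{a-1})$. This proves (1).

Let $S_j$ be the set of $\lambda$ whose level $a$ satisfies $J_a\subset I_j$. Put $I=\sum_{j\in P}I_j$. By distributivity, $J_a\subset I$ if and only if $J_a\subset I_j$ for some $j\in P$. This shows that the $S_j$ cover, and it gives the inclusion $\supset$ in (2).

For the other inclusion, suppose that $y\in F\cap\Gamma(I)$ is nonzero and involves only levels $a$ with $J_a\not\subset I$. Let $a$ be the highest level involved. Since $J_a\not\subset I$, we have $I\cap H_a\subset H_{a-1}$. Hence $y\in\Gamma(I\cap H_a)\subset\Gamma(H_{a-1})$, which contradicts the injectivity at level $a$.
\end{proof}

\section{Existence Theorem}

For a cell $C$ of finite order $k$, put $c(C)=k$. For the other cells, put $c(C)=2$.

\begin{lem}\label{elem}
Let $C,C'$ be admissible cells. Every graded homomorphism $\K_*(C)\to\K_*(C')$ is induced by a unital homomorphism $\psi:\widetilde C\to M_{c(C)}(\widetilde{C'})$ with $\psi(C)\subset M_{c(C)}(C')$.
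\end{lem}
\begin{proof}
We may add copies of $\ev$, so it is enough to find $\psi$ of size at most $c(C)$. The zero map is induced by $\ev$. The other possibilities are as follows.

If $C=C_0(\R)$, the required class in $\K_1(C')$ is represented by a unitary in $1+M_2(C')$.

If $C=C_0(\R^2)$, then $\widetilde{C'}=C(X)$ with $X=S^2$ or $W_l$. Every class in $\widetilde\K^0(X)=H^2(X;\Z)$ is induced by a based map $X\to S^2$.

Every homomorphism $H^2(W_k;\Z)\to H^2(W_l;\Z)$ is induced by a based cellular map $W_l\to W_k$. These maps and their suspensions handle the commutative cells of finite order.

Finally, let $C=\I_k$, $C'=\I_l$ and $d=\gcd(k,l)$. The map $f\mapsto f\otimes1_{l/d}$ sends $\widetilde\I_k$ into $M_{k/d}(\widetilde\I_l)$. It induces the generator $1\mapsto l/d$ of ${\rm Hom}(\Z_k,\Z_l)\cong\Z_d$. At most $d$ copies of it are needed.
\end{proof}

\begin{definition}
A \emph{stage} is a finite family of triples $(C_i,e_i,\mu_i)$. Here $C_i$ is an admissible cell, $0\neq e_i\in G^+$ and $\mu_i\in M^\natural(I(e_i))(C_i)$. We require that $e_i\in k_iG^+$, where $k_i=k$ if $C_i=\I_k$, and $k_i=1$ otherwise.

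A stage determines the algebra $B=\bigoplus_i\widetilde C_i\otimes\mathcal K$ and a morphism $g:\uK(B)\to M$, given by $(e_i,\mu_i)$ on the $i$-th summand. We denote the stage by $(B,g)$. We write $\gamma_i\in\Gamma(I(e_i))$ for the image of the generator of $\K_*(C_i)$.
\end{definition}

The $i$-th summand is mapped into $M(I(e_i))$. By (N2) and \ref{cells}, $g(\K_0^+(B))\subset G^+$.

\begin{thrm}\label{step}
Let $(B,g)$ be a stage, and let $p\in G^+$, $z\in M_1(I(p))$ and $\varepsilon>0$. Let $\mathcal F$ be a finite set of pairs $(q,a)$, where $q\in B$ is a projection and $a\in qBq$ is self-adjoint. There are a stage $(B',g')$ and a homomorphism $\phi:B\to B'$ such that:

$(1)$ $g'\circ\phi_*=g$ on $\uK(B)$;

$(2)$ if $x\in\K_*(B)$ and $g(x)=0$, then $\phi_*(x)=0$;

$(3)$ $p=g'(x)$ and $z=g'(w)$, where $x\in\K_0^+(B')$, and $w\in\K_1(B')$ is supported on the summands where $x\neq0$;

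$(4)$ for $(q,a)\in\mathcal F$, the element $\phi(a)$ is within $3\varepsilon$ of an invertible self-adjoint element of $\phi(q)B'\phi(q)$.
\end{thrm}
\begin{proof}
\emph{Step 1: point evaluations.} Let $r$ bound the ranks of the components $q_i$ of the projections occurring in $\mathcal F$. For each $i$, choose finitely many point evaluations of $\widetilde C_i$, at interior points if $C_i=\I_k$. We require that whenever a component $a_i$ is not invertible in $q_iBq_i$, one of these evaluations gives it an eigenvalue of modulus less than $\varepsilon$ on the range of $q_i$.

Let $\sigma_i$ be their direct sum, each repeated $(c(C_i)+1)r+1$ times. It is homotopic to a multiple of $\ev$. Fix an integer $K\geq1$ with $K\geq c(C_i)+1+\dim\sigma_i$ for all $i$.

\smallskip
\emph{Step 2: ranks.} Write $e_i=k_if_i$ with $f_i\geq0$. We apply Shen's criterion \cite{EHS} in the dimension group $G/N$. It gives nonzero $d_1,\dots,d_t\in G^+$ and integers $b_{ij},b_j\geq0$ such that
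$$f_i\equiv\sum_jb_{ij}d_j,\qquad p\equiv\sum_jb_jd_j\pmod N,$$
and such that, for all integers $n_i$,
\begin{equation}\label{shen}
\sum_in_if_i\in N\quad\Longrightarrow\quad\sum_in_ib_{ij}=0\ \text{ for all }j .
\end{equation}
Put
$$m_{ij}=k_ib_{ij},\qquad\tau_i=e_i-\sum_jm_{ij}d_j,\qquad\tau=p-\sum_jb_jd_j .$$
By (N1), $I(e_i)=\sum_{m_{ij}>0}I(d_j)$ and $I(p)=\sum_{b_j>0}I(d_j)$. In particular $\tau_i\in\Gamma(I(e_i))$ and $\tau\in\Gamma(I(p))$.

\smallskip
\emph{Step 3: summands carrying $\Gamma$.} Apply Theorem \ref{dec} to the ideals $I(d_j)$ and the elements $\gamma_i,\tau_i,\tau,z$. We obtain $\gamma'_\lambda$, $S_j$ and $F$. Let $C'_\lambda$ be the admissible cell with the degree and order of $\gamma'_\lambda$, and define $k'_\lambda$ as for a stage.

Apply Lemma \ref{carve} to the $\gamma'_\lambda$ one after another. Each time use the constant $Kk'_\lambda$ and the current remainders of those $d_j$ with $\lambda\in S_j$. This gives $e'_\lambda\in k'_\lambda G^+$ with $\gamma'_\lambda\in\Gamma(I(e'_\lambda))$, such that
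\begin{equation}\label{rem}
r_j=d_j-K\sum_{\lambda\in S_j}e'_\lambda\geq0,\qquad I(r_j)=I(d_j).
\end{equation}
By (\ref{bock2}), choose $\mu'_\lambda\in M^\natural(I(e'_\lambda))(C'_\lambda)$ sending the generator to $\gamma'_\lambda$.

Put $S(i)=\bigcup_{m_{ij}>0}S_j$. By Theorem \ref{dec}(2), $\gamma_i$ and $\tau_i$ lie in $\bigoplus_{\lambda\in S(i)}\Z\gamma'_\lambda$. Since this sum is direct, the components of $\gamma_i$ define homomorphisms $\K_*(C_i)\to\K_*(C'_\lambda)$. Let $\psi_{i\lambda}$ induce them, as in Lemma \ref{elem}.

For $\lambda\in S(i)$ we have $e'_\lambda\in I(e_i)$. Hence
$$\mu_i-\sum_{\lambda\in S(i)}\psi_{i\lambda}^*(\mu'_\lambda)\ \in\ M^\natural(I(e_i))(C_i),$$
and this element sends the generator to zero. So it vanishes unless $C_i$ has finite order. If $C_i$ has finite order, then by (\ref{bock2}) it equals $\pi^*(y_i)$ for some $y_i\in M^\natural(I(e_i))(C_i^\flat)$.

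If $C_i=\I_k$, then $y_i\in I(e_i)$. For the other cells of finite order, $y_i\in\Gamma(I(e_i))$. Write $y_i=\sum_{m_{ij}>0}y_{ij}$, with $y_{ij}$ in $I(d_j)$ or in $\Gamma(I(d_j))$, respectively.

\smallskip
\emph{Step 4: summands absorbing the errors.} Suppose that $C_i$ is commutative of finite order and $y_{ij}\neq0$. Add a new index $\lambda$ to $S_j$, with $C'_\lambda=C_i^\flat$ and $\mu'_\lambda=y_{ij}$. This cell is admissible. Choose $e'_\lambda$ by applying Lemma \ref{carve} to $y_{ij}$ and the current $r_j$, and replace $r_j$ by $r_j-Ke'_\lambda$. Then (\ref{rem}) still holds.

Let $\psi_{i\lambda}$ be the unitization of $\pi$, padded by copies of $\ev$ to size $c(C_i)$. For $i'\neq i$, let $\psi_{i'\lambda}$ be the sum of $c(C_{i'})$ copies of $\ev$.

After doing this for all such pairs $(i,j)$, consider the indices $i$ with $C_i=\I_k$. By Lemma \ref{riesz}(2), write $r_j=\sum_lr_{jl}$, with nonzero positive terms, so that
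$$y_{ij}=\sum_ln_{ijl}r_{jl}$$
for all these $i$ with $m_{ij}>0$. Reducing $n_{ijl}$ modulo $k$ does not change $\pi^*(y_i)$. So we may assume that $0\leq n_{ijl}<k\leq m_{ij}$. In all other cases put $n_{ijl}=0$.

The new stage $(B',g')$ consists of the triples $(C'_\lambda,e'_\lambda,\mu'_\lambda)$ and $(0,r_{jl},0)$.

\smallskip
\emph{Step 5: the homomorphism.} We define the partial maps on $\widetilde C_i$ and then tensor with $\mathcal K$. The partial map to the summand $(j,l)$ is
$$\delta_1^{\oplus n_{ijl}}\oplus\ev^{\oplus(m_{ij}-n_{ijl})}.$$

For the summand $\lambda$, put $m'_{i\lambda}=K\sum_{j:\lambda\in S_j}m_{ij}$. If $m'_{i\lambda}=0$, the partial map is zero. Otherwise $m'_{i\lambda}\geq K$, and the partial map is
\begin{equation}\label{partial}
\psi_{i\lambda}\oplus(\ev\otimes L_{i\lambda})\oplus\sigma_i\oplus\ev\oplus\cdots\oplus\ev,
\end{equation}
with total rank $m'_{i\lambda}$. Here $L_{i\lambda}$ is a rank one projection over $\widetilde{C'_\lambda}$ such that $[L_{i\lambda}]-[1]$ is the $\lambda$-component of $\tau_i$. This component is zero for the indices added in Step 4.

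By (\ref{rem}), $g'\phi_*$ sends the unit of $\widetilde C_i$ to
$$\sum_{j,l}m_{ij}r_{jl}+\sum_\lambda m'_{i\lambda}e'_\lambda+\tau_i=\sum_jm_{ij}d_j+\tau_i=e_i .$$
The maps $\ev$ and $\sigma_i$ vanish on $\uK(C_i)$. So on $\uK(C_i)$, the morphism $g'\phi_*$ is the sum from Step 3 plus the contribution $\pi^*(y_i)$ from Step 4. This equals $\mu_i$, which proves (1).

Let $x\in\K_*(B)$ satisfy $g(x)=0$, and let $n_i$ be its rank on the $i$-th summand. Then $\sum_in_ik_if_i\in N$. By (\ref{shen}), $\phi_*(x)$ has rank zero on every summand. The maps $\pi$ vanish on $\K_*(C_i)$. So $\phi_*(x)$ lies in the sum of the groups $\K_*(C'_\lambda)$ from Step 3, which $g'$ maps isomorphically onto $F$. By (1), $\phi_*(x)=0$. This proves (2).

For (3), identify that sum with $F$, and take $w=z$ and
$$x=\sum_jb_j\Big(\sum_l[1_{jl}]+K\sum_{\lambda\in S_j}[1_\lambda]\Big)+\tau .$$
By Theorem \ref{dec}(2), $\tau$ and $z$ are supported on summands where $x$ has positive rank. So $x\geq0$, and $g'(x)=p$.

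For (4), the partial maps have orthogonal ranges, so we may treat them separately. There is nothing to prove if the target corner is finite dimensional or if $a_i$ is invertible. Otherwise, let $h$ and $Q$ be the images of $a_i$ and $q_i$ under the first two terms of (\ref{partial}). Then $Q$ has rank at most $(c(C_i)+1)r$.

The remaining terms give a scalar matrix. It has an eigenvalue of modulus less than $\varepsilon$, whose multiplicity exceeds the rank of $Q$. Change this eigenvalue to $0$. By \ref{cells}, its eigenprojection contains a projection equivalent to $Q$. On the sum of $Q$ and this projection, replace
$$\begin{pmatrix}h&0\\0&0\end{pmatrix}\qquad\text{by the invertible element}\qquad\begin{pmatrix}h&\varepsilon Q\\ \varepsilon Q&0\end{pmatrix}.$$
The complementary part has finite spectrum, so a perturbation of norm at most $\varepsilon$ makes it invertible. This proves (4).
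\end{proof}

\begin{thrm}\label{exist}
For every scale $\Sigma$ of $G$, there is an algebra $A$ of real rank zero with
$$(\uK(A),\uK^+(A),\Sigma(A))\cong(M,M^+,\Sigma).$$
It is a limit of finite direct sums of unital corners of algebras $\widetilde C\otimes\mathcal K$, with $C$ admissible. Cells of finite order and degree $j$ are used only if $M_j$ has torsion.
\end{thrm}
\begin{proof}
Starting from the empty stage, apply Theorem \ref{step} repeatedly, with $\varepsilon=1/n$ at the $n$-th step. We get stages $(B_n,g_n)$ and maps $\phi_{n,m}$. Let $(p,z)$ run through all pairs with $p\in G^+$ and $z\in M_1(I(p))$.

Fix an approximate unit of projections in each $B_n$. For each of its members $q$ and each $m\geq n$, fix a countable dense set of self-adjoint elements in the corner of $B_m$ given by $\phi_{n,m}(q)$. Choose the sets $\mathcal F$ so that the image of each resulting pair is treated infinitely often.

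Let $B=\varinjlim B_n$. By \ref{step}(4), all these corners of $B$ have real rank zero. Hence so does $B$ \cite{BP}.

By \ref{step}(1), the $g_n$ define a morphism $g:\uK(B)\to M$. By \ref{step}(2) and (3), $g$ is bijective on $\K_*(B)$ and maps $\K_0^+(B)$ onto $G^+$. Since both modules are exact, $g$ is an isomorphism.

Let $x\in\K_0^+(B)$ and $p=g(x)$. The module $\uK(I(x))$ is the limit of the total K-theory of the summands on which $x$ is nonzero. The elements $e_i$ of these summands lie in $I(p)$, so
$$g(\uK(I(x)))\subset M(I(p)).$$
Equality holds on $\K_0$, because $g$ is an order isomorphism there. It holds on $\K_1$ by \ref{step}(3). By exactness it holds on the whole module. Thus $g(\uK^+(B))=M^+$.

Finally, choose an increasing cofinal sequence $s_n$ in $\Sigma$. The $B_n$ are stable. So after passing to a subsequence of the system, there are projections $p_n\in B_n$ with $g_n[p_n]=s_n$ and $\phi_{n,n+1}(p_n)\leq p_{n+1}$. Then $A=\varinjlim p_nB_np_n$ is a full hereditary subalgebra of $B$. By cancellation, its scale is $\Sigma$.

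For the last assertion, note that cells of finite order arise only in Step 3, from nonzero torsion elements of the same degree.
\end{proof}

\section{Comparison of the orders}

To use Theorem \ref{ALZthm}, we must recover $\uK^+_{DL}$ from $\uK^+$. The two cones differ in general, already for $A=\C$.

\begin{lem}\label{size}
For each $k\geq2$ there is an integer $L$ with the following property. Let $B$ be unital, of real rank zero and stable rank one, and let $w\in\K_1(B)$ satisfy $kw=0$. Then some unital homomorphism $\widetilde\I_k\to M_L(B)$ sends the generator of $\K_1$ to $w$.
\end{lem}
\begin{proof}
Suppose that $(B_n,w_n)$ is a counterexample for $L=n$. By stable rank one, $w_n=[u_n]$ for a unitary $u_n\in B_n$, and $u_n^k$ is connected to $1$ \cite{R}. By Lin's theorem \cite{L}, $u_n^k$ is a limit of unitaries with finite spectrum. So it is joined to $1$ by a path of length at most $2\pi$.

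It follows that $u=(u_n)$ satisfies $k[u]=0$ in $\K_1(B)$, for a separable unital subalgebra $B\subset\prod_nB_n$. Every element of $\KK(\I_k,B)$ is represented by a homomorphism $\I_k\to B\otimes\mathcal K$ \cite{DL1}. Since $\I_k$ is semiprojective \cite{ELP}, we may take its range in some $M_L(B)$.

By (\ref{bock2}), we obtain a homomorphism $\I_k\to M_L(B)$ sending the generator to $[u]$. Take its $n$-th coordinate for some $n\geq L$, and extend it unitally to a map into $M_n(B_n)$. This is a contradiction.
\end{proof}

\begin{prop}\label{orders}
Let $A$ satisfy the hypotheses of Proposition \ref{nec}, with $\K_0(A)$ torsion free.

$(1)$ A pair $(e,z)\in\K_*(A)$ is the class of a projection in $A\otimes C(S^1)\otimes\mathcal K$ if and only if $e\geq0$ and $z\in\K_1(I(e))$.

$(2)$ An element $(e,z,\mu,\mu')\in\K_*(A)\oplus\K_*(A;\Z_k)$ is the class of a homomorphism $\widetilde\I_k\to A\otimes C(S^1)\otimes\mathcal K$ if and only if $e\geq0$, $z,\mu'\in\uK(I(e))$, and there are $e_0,e_1,d\geq0$ with
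\begin{equation}\label{crit}
e=e_0+e_1+kd,\qquad\mu-\rho(e_1)\in\uK(I(d)).
\end{equation}

In particular, $\uK^+_{DL}(A)$ is determined by the ordered module $(\uK(A),\uK^+(A))$.
\end{prop}
\begin{proof}
We may assume that $A$ is stable. A projection over the circle lies in the ideal generated by any one of its values. Conversely, a class in $\K_1(I(e))$ is represented by a unitary in the corner of $e$, and clutching gives the required projection. This proves (1). It also shows that the conditions on $e,z,\mu'$ in (2) are necessary.

Evaluating a homomorphism as in (2) at a point of the circle gives $\phi:\widetilde\I_k\to A$ of class $(e,\mu)$. Put $P=\phi(1)$. Let $H$ be the hereditary subalgebra generated by $\phi(C_0(0,1)\otimes e_{11})$. Fix $h\in C_0(0,1)$ with $0\leq h\leq1$ and $h(1/2)=1$, and choose a projection $Q\in H$ with
$$\|(1-Q)\phi(h\otimes e_{11})\|<1/2 .$$
The hereditary subalgebra generated by $\phi(C_0((0,1),M_k))$ is $M_k(H)$. So $P$ contains a sum $\widehat Q$ of $k$ orthogonal copies of $Q$. Put $d=[Q]$.

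Modulo $I(d)$, the point $1/2$ is not in the spectrum of $\phi$. So the quotient homomorphism is homotopic to $\delta_0\otimes\bar P_0\oplus\delta_1\otimes\bar P_1$, where $\bar P_0+\bar P_1$ is the image of $P$. By real rank zero, $\bar P_1$ lifts to a projection $P_1\leq P-\widehat Q$. Put $e_1=[P_1]$. Then $\mu-\rho(e_1)$ vanishes in the quotient, and (\ref{crit}) follows.

Conversely, assume (\ref{crit}), and suppose first that $z=\mu'=0$. Put $w=\beta(\mu)\in\K_1(I(d))$, and let $L$ be as in Lemma \ref{size}. By (R4), $w\in\K_1(I(f))$ for some $f\geq0$ with $2Lf\leq d$. Applying Lemma \ref{size} to the corner of $f$, we get $\psi:\widetilde\I_k\to A$ of class $(Lf,\mu'')$, with $\mu''\in\uK(I(f))$ and $\beta(\mu'')=w$.

Hence $\mu-\rho(e_1)-\mu''=\rho(y)$ for some $y\in I(d)=I(d-Lf)$. By Lemma \ref{riesz}(2), we may reduce $y$ modulo $k$ so that $0\leq y\leq(k-1)(d-Lf)$. Then $e-Lf-e_1-y\geq0$, and
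$$\psi\oplus\big(\delta_1\otimes(e_1+y)\big)\oplus\big(\delta_0\otimes(e-Lf-e_1-y)\big)$$
has class $(e,\mu)$. Here positive classes stand for projections representing them.

In general $\mu'=\rho(z')$ with $z'\in\K_1(I(e))$, because $\K_0(A)$ is torsion free. By (R3) and Lemma \ref{carve}, there is $f=f_0+f_1+f_2$, with $f_i\geq0$, such that $z,z'\in\K_1(I(f))$ and
$$2kf_0\leq e_0,\qquad2kf_1\leq e_1,\qquad4f_2\leq d .$$
Then $(e-2kf,\mu)$ satisfies (\ref{crit}) with $e_0-2kf_0$, $e_1-2kf_1$ and $d-2f_2$. So it is realized by a homomorphism that is constant on the circle. By (1), we may add to it
$$\big(\delta_1\otimes(kf,z')\big)\oplus\big(\delta_0\otimes(kf,z-z')\big),$$
which has class $(2kf,z,0,\mu')$. This completes the proof.
\end{proof}

\section{Range and classification}

\begin{thrm}\label{range}
For a scaled ordered $\Lambda$-module, the following are equivalent.

$(1)$ It is a scaled total dimension group.

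$(2)$ It is the total K-theory of an $\AHD$ algebra of real rank zero.

$(3)$ It is the total K-theory of a separable K-pure algebra of real rank zero and stable rank one with weakly unperforated $\K_0$.

The algebra in $(2)$ is unique up to isomorphism.
\end{thrm}
\begin{proof}
Theorem \ref{exist}, in Case D, gives (1)$\Rightarrow$(2). Proposition \ref{examples} gives (2)$\Rightarrow$(3), and Proposition \ref{nec} gives (3)$\Rightarrow$(1). Uniqueness is Theorem \ref{DGthm}.
\end{proof}

\begin{thrm}\label{AD}
For a $\mathrm C^*$-algebra $A$ of real rank zero, the following are equivalent.

$(1)$ $A$ is an $A\cD$ algebra.

$(2)$ $A$ is an $AD$ algebra.

$(3)$ $A$ is an $\AHD$ algebra and $\K_0(A)$ is torsion free.
\end{thrm}
\begin{proof}
Clearly (2) implies (1) and (3). Assume (1) or (3). By Propositions \ref{nec} and \ref{examples}, $\uK(A)$ is a total dimension group with torsion free $M_0$. Theorem \ref{exist}, in Case D, realizes it with its scale by a real rank zero algebra $B$. Only the cells $0$, $C_0(\R)$ and $\I_k$ are used, so $B$ is an $AD$ algebra.

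If (3) holds, then $A\cong B$ by Theorem \ref{DGthm}. If (1) holds, the isomorphism of invariants preserves $\uK^+_{DL}$ by Proposition \ref{orders}. So $A\cong B$ by Theorem \ref{ALZthm}.
\end{proof}

\begin{thrm}\label{AH}
For an $\AHD$ algebra $A$ of real rank zero, the following are equivalent.

$(1)$ $A$ is an $AH$ algebra.

$(2)$ $A$ is an $AH$ algebra with spectra of dimension at most three.

$(3)$ $\uK(A)$ has a reduced submodule.

Moreover, $A$ is an $AH$ algebra with finite complexes of dimension at most two as spectra if and only if $\K_1(A)$ is torsion free.
\end{thrm}
\begin{proof}
Theorem \ref{exist}, in Case H, and Theorem \ref{DGthm} give (3)$\Rightarrow$(2). The implication (2)$\Rightarrow$(1) is trivial.

Assume (1). Write $A=\varinjlim A_n$, where the summands of $A_n$ are homogeneous over finite connected complexes \cite{Bl}. Let $R_n\subset\uK(A_n)$ be the kernel of evaluation at the base points. Every finite dimensional representation of $A_n$ is homotopic to a sum of such evaluations. So the connecting maps carry $R_n$ into $R_{n+1}$. Put $\widetilde M=\varinjlim R_n$ and $N=\widetilde M_0$. Then $\widetilde M_1=\K_1(A)$.

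An ideal $I$ of $A$ is generated by projections. Hence it is the limit of the sums of those summands of $A_n$ that are mapped into $I$. So $\widetilde M\cap\uK(I)$ is the limit of the corresponding summands of $R_n$, and these are exact. The same description gives (N3).

Condition (N1) holds because the ideal generated by a projection over $A_n$ depends only on its ranks. The ordered group $\K_0(A)/N$ is the limit of the simplicial groups of ranks, which gives (N4).

For (N2), let $e\geq0$ and $\tau\in N\cap I(e)$. At a late stage, $\tau$ has rank zero and is supported on the summands where $e\neq0$. So for large $m$, the class $m(e+\tau)$ is positive and generates $I(e)$. By (R2)(a), $y=e+\tau+t\geq0$ for some torsion element $t$. Then $I(y)=I(e)$, and this ideal contains $t$. By (R2)(b), $e+\tau=y-t\geq0$. Thus $\widetilde M$ is reduced.

Finally, a finite complex of dimension at most two has torsion free $\K^1$. Conversely, if $\K_1(A)$ is torsion free, then Theorem \ref{exist}, in Case D, uses only points, circles and the spaces $W_k$. Theorem \ref{DGthm} applies again.
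\end{proof}

We finish with an example, in the spirit of \cite{DL3,DE2}, in which the criterion fails.

\begin{example}
Let $P$ be the total K-theory of the UHF algebra of type $3^\infty$, and let $E=\uK(\I_2)$. Let $\theta:E\to P$ be the morphism corresponding to $\rho(1)\neq0$ in $P_0(\Z_2)$. Let $M$ be the module of all
$$(x',x'',x_1,x_2,\dots)\in P\times E\times P^{\mathbb N}$$
such that, for all large $n$, we have $x_n=x'$ if $n$ is even and $x_n=x'+\theta(x'')$ if $n$ is odd. Then $M_0=C(\mathbb N\cup\{\infty\},\Z[1/3])$, which we order pointwise, and $M_1=\Z_2$.

The ideals of $M_0$ correspond to the open sets $U\subset\mathbb N\cup\{\infty\}$. Let $M(U)$ consist of the elements with $x_n=0$ for $n\notin U$, and with $x'=x''=0$ if $\infty\notin U$. Each $M(U)$ is a direct sum of copies of $P$ and $E$, so it is exact. The remaining axioms are immediate. By Theorems \ref{range} and \ref{AD}, $M$ is the invariant of a real rank zero $AD$ algebra.

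Suppose that $\widetilde M\subset M$ is reduced. By (N2), $1+m\tau\geq0$ for all $\tau\in\widetilde M_0$ and $m\in\Z$. So $\widetilde M_0=0$, and $\widetilde M_0(\Z_2)$ has exactly one nonzero element $\mu$. For each neighbourhood $U$ of $\infty$, we have $M_1(U)=\Z_2$. Exactness of $\widetilde M\cap M(U)$ therefore forces $\mu\in M(U)$. So all the coordinates $x_n$ of $\mu$ vanish.

Since $\beta(\mu)\neq0$, the coordinate $x''$ of $\mu$ is the generator of $E_0(\Z_2)\cong\Z_2$. Thus $\theta(x'')\neq0$, and $x'$ and $x'+\theta(x'')$ cannot both vanish. This is a contradiction. So the algebra is not $AH$, whatever dimension growth is allowed.

On the other hand, an $AH$ algebra with torsion in $\K_0$ is not an $A\cD$ algebra. Thus, within the Dadarlat--Gong class, neither the class of \cite{ALZ} nor the class of $AH$ algebras contains the other.
\end{example}

\end{document}
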